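\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Rque}{Remark}

\numberwithin{equation}{section}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ch}{\operatorname{ch}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\p}{{\mathbb P}}

\title[Complete intersections among conic-connected manifolds]
{A characterization of complete intersections among conic-connected manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove that a conic-connected manifold, or a prime Fano $n$-fold of
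index at least $(n+1)/2$, is a complete intersection if and only if
all its hyperplane sections have isolated singularities. It follows
that a manifold $X\subset\p^N$ with $-K_X=\O_X(i)$ and $i\geq (N+1)/2$
is a complete intersection, the Grassmannian $\G(1,4)$ or the spinor
tenfold.
\end{abstract}
\maketitle

\section{Introduction}

All varieties are complex. Let $X\subsetneq\p^N$ be a smooth
irreducible non-degenerate variety of dimension $n$ and codimension
$c$. Fu \cite{Fu} showed that if $X$ is swept out by quadrics of
dimension $m>[n/2]+1$ through a fixed point, then $X$ is a
hyperquadric. At the other end of the scale, $m=1$, one finds all the
conic-connected manifolds. By Ionescu and Russo \cite{IR1}, apart from
four explicit series these are prime Fano manifolds of index
$i\geq (n+1)/2$. This class contains the complete intersections of low
degree, together with the Grassmannians of lines, the spinor tenfold
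and the $E_6$-variety.

One would like to know which of these manifolds are complete
intersections. Hartshorne's conjecture \cite{Har} predicts that $n>2c$
suffices. This is known for Fano manifolds of codimension two
\cite{BC} and for manifolds cut out by quadrics \cite{IR2}. Other
sufficient conditions are that $X$ be cut out by equations of degree
$d\leq N/2c$ (Bertram, Ein and Lazarsfeld \cite{BEL}), or that
$\deg X\leq n-1$ and $X\neq\G(1,4)$ (Fedorov \cite{Fe1}). There is
also a classical necessary condition: the hyperplane sections of a
smooth complete intersection have only isolated singularities.

We prove that this necessary condition is sufficient. \emph{A
conic-connected manifold, or a prime Fano manifold of index
$i\geq (n+1)/2$, is a complete intersection if and only if no
hyperplane is tangent to it along a curve} (Theorem \ref{main} and
Corollary \ref{CC}). Nothing is assumed on the codimension, the degree
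or the equations of $X$.

When $X$ is not a complete intersection, some hyperplane is in fact
tangent along a subvariety of dimension at least $2i-n-2$. This leads
to statements with no hypothesis on hyperplane sections. If
$i\geq (N+2)/2$, then $X$ is a complete intersection, as was expected
in \cite[\S 6]{IR3}. The bound is sharp, and for $i=(N+1)/2$ there are
exactly two exceptions (Theorem \ref{index}). This contains the
criterion of \cite{BEL}, and also Fu's theorem (Corollary
\ref{quadrics} and the remark after it). For $i\geq(n+3)/2$, complete
intersections are recognized by the Chern classes of their normal
bundle, so their smooth limits in $\p^N$ are again complete
intersections (Corollary \ref{chern}).

The closest earlier work is \cite{Fe1}, and three ingredients of our
proof appear there. The conormal variety of $X$ is a Fano manifold.
The Ionescu--Wi\'sniewski inequality on it can be compared with Zak's
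theorem on tangencies. Chern roots of the normal bundle can be read off
from large subvarieties all of whose curves lie in one extremal ray.
Fedorov goes on to use the full flag bundle of the normal bundle. For
this he relies on the inequalities $c(n+1-i)\leq n+c-3$ and
$n\geq 3c-2$, which follow from his bound on the degree. In our range
the flag bundle need not be Fano, and the Barth--Larsen theorem does
not control all the Chern classes. We split off line bundles one at a
time instead. Summands of degree two come from an extension of Zak's
theorem on tangencies, which produces quadrics containing $X$ (Theorem
\ref{tangency}). The other summands come from the hard Lefschetz
theorem of de Cataldo and Migliorini \cite{dCM}.

We do not classify the manifolds that fail the criterion. In
particular we do not settle Fu's question on $LQEL$-manifolds of
secant defect greater than $8$; see the end of section 5.

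\section{Preliminaries}

Write $\p^N$ as the space of lines in a vector space $V$. Let
$\hat X\subset V$ be the cone over $X$, and let $\hat T_x\subset V$ be
its tangent space at $x\in\hat X\setminus\{0\}$. We put
$$\cN=N_{X|\p^N}(-1).$$
This is a quotient of $V\otimes\O_X$, with fiber $V/\hat T_x$. For a
vector bundle $E$, we write $\p(E)$ for the bundle of rank one
quotients. Then
$$\cC=\p(\cN)=\{([x],[\theta])\in X\times(\p^N)^*\ :\ \theta(\hat T_x)=0\}$$
is the \emph{conormal variety}, of dimension $N-1$. Let $p:\cC\to X$
and $q:\cC\to(\p^N)^*$ be the projections. We denote by $h$ the
hyperplane class of $X$ and its pull-backs, and by $\xi=q^*\O(1)$ the
tautological class.

The fiber of $q$ over a hyperplane is the singular scheme of the
corresponding hyperplane section. Hence \emph{$\cN$ is ample if and
only if all hyperplane sections of $X$ have isolated singularities}.
This holds for a complete intersection of type $(d_1,\dots,d_c)$,
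since then $\cN=\bigoplus\O_X(d_j-1)$ with all $d_j\geq2$. In general
the fibers of $q$ have dimension at most $c-1$, by Zak's theorem on
tangencies \cite[Ch.~I]{Zak}.

We call $X$ a \emph{prime Fano manifold of index $i$} if
$\Pic(X)=\Z h$ and $-K_X=ih$ with $i>0$. We then define $\deg E$ by
$c_1(E)=(\deg E)h$, and we put
$$\kappa=\deg\cN=n+1-i.$$
For a direct summand $\cE$ of $\cN$ of rank $r$, the subvariety
$\p(\cE)\subset\cC$ satisfies
\begin{equation}\label{can}
-K_{\p(\cE)}=(i-\deg\cE)\,h+r\,\xi .
\end{equation}
The Euler and normal sequences give
$$\ch(T_\cC)=(N+1)e^h-\ch(\cN)e^h+\ch(\cN^*)e^\xi-2.$$
The terms $\ch_2(\cN)$ cancel in degree two, so that
\begin{equation}\label{ch2}
\ch_2(T_\cC)=\Big(\frac{n+1}{2}-\kappa\Big)h^2-\kappa\, h\xi+\frac c2\,\xi^2 .
\end{equation}

We recall three known results. The \emph{length} of an extremal ray is
the least anticanonical degree of a rational curve in it.

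\begin{Prop}\label{IW}{\rm(\cite{Ion}, \cite[Th.~1.1]{Wi1})}
Let $P$ be a Fano manifold and $\varphi$ the contraction of an extremal
ray of length $l$. Let $\operatorname{Exc}(\varphi)$ be the union of the
contracted curves. Every irreducible component $F$ of a non-trivial
fiber satisfies
$$\dim F\geq \dim P-\dim\operatorname{Exc}(\varphi)+l-1.$$
\end{Prop}

\begin{Prop}\label{BLF}
{\rm(i) (Barth--Larsen \cite{Lar})} If $2j\leq n-c$, then
$H^{2j}(X,\Z)=\Z h^j$.

{\rm(ii) (Faltings \cite{Fal})} If $n\geq c$ and $N_{X|\p^N}$ is a
direct sum of line bundles $\O_X(d_j)$, then $X$ is a complete
intersection.
\end{Prop}

\begin{Prop}\label{HL}{\rm(\cite[Th.~2.1.1 and 2.1.4]{dCM})}
Let $\varphi:P\to B$ be a morphism of projective varieties, with $P$
smooth of dimension $d$, and let $\eta$ be the pull-back of an ample
class. Put
$$\rho=\max_Z\ \big(2\dim Z-\dim\varphi(Z)-d\big),$$
where $Z$ runs over the irreducible closed subvarieties of $P$. Then
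$\eta^j:H^k(P,\Q)\to H^{k+2j}(P,\Q)$ is injective whenever
$k+j\leq d-\rho$.
\end{Prop}

Here is how this form follows from \cite{dCM}. The number $\rho$ is the
defect of semismallness, so
$R\varphi_*\Q[d]\simeq\bigoplus_{|b|\leq\rho}\mathcal P_b[-b]$ with
$\mathcal P_b$ perverse. Moreover
$\eta^s:H^{-s}(B,\mathcal P_b)\to H^s(B,\mathcal P_b)$ is bijective for
$s\geq0$. The group $H^k(P,\Q)$ is the sum of the groups
$H^{-(d+b-k)}(B,\mathcal P_b)$, and $d+b-k\geq j$ for each of them.

\medskip

The next lemma will be used to split off line bundles.

\begin{Lem}\label{split}
Let $X$ be a prime Fano manifold of index $i$, and let $E$ be a nef
vector bundle on $X$ with $\deg E<i$. Suppose that there are a finite
surjective morphism $\nu:X'\to X$ from an irreducible variety and a
non-zero map $\nu^*E\to\O_{X'}$. Then $\O_X$ is a direct summand of $E$.
\end{Lem}

\begin{proof}
On an irreducible projective variety, a non-zero map from a nef bundle
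to $\O$ is surjective. Otherwise its image on a suitable smooth curve
would be a quotient of negative degree.

We may assume that $X'$ is normal and that $\nu$ is Galois, with group
$G$. By the previous remark, $U=H^0(X',\nu^*E^*)\neq0$ injects into
every fiber of $\nu^*E^*$. An element of $G$ that fixes a point acts
trivially on the fiber at this point, hence on $U$. Such elements
generate a normal subgroup $G_0$, and $X'/G_0\to X$ is \'etale. As a
Fano manifold is simply connected, $G_0=G$. Thus $U=H^0(X,E^*)$, and we
get an exact sequence of vector bundles
$$0\to K\to E\to\O_X\to0 .$$

Assume that $K$ has rank $s>0$. It is a quotient of $\wedge^2E$, so it
is nef. On $\p(K)$, the class
$\O(1)-K_{\p(K)}=\O(s+1)+(i-\deg E)h$ is therefore ample. Kodaira
vanishing gives $H^1(X,K)=0$, and the sequence splits.
\end{proof}

\section{An extension of the theorem on tangencies}

In this section $X$ need not be Fano. Zak's theorem says that $\xi$
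cannot be trivial on a subvariety $F\subset\cC$ of dimension at least
$c$. We show that it cannot be any multiple $\tau h$ with $\tau<1$, and
we describe the case $\tau=1$. When $F$ dominates $X$, this is close to
the results of Schneider \cite{Sch} and of Bogomolov and De Oliveira
\cite{BO} on twisted symmetric differentials. As in \cite{BO}, a
polynomial will be obtained by descending a function along a map with
compact fibers.

We fix a hermitian norm on $V$. The letter $C$ denotes various positive
constants.

\begin{Lem}\label{estimate}
There is a constant $C$ such that, for all $x,y\in\hat X$ with $x\neq0$
and all $\theta\in V^*$ vanishing on $\hat T_x$,
$$|\theta(y)|\leq C\,|\theta|\,\frac{|x+y|^2}{|x|}.$$
\end{Lem}

\begin{proof}
By homogeneity we may assume $|x|=1$. Note that
$\theta(y)=\theta(x+y)$. The unit vectors of $\hat X$ form a compact
subset of the manifold $\hat X\setminus\{0\}$, and
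$\hat T_{-x}=\hat T_x$. By Taylor's formula there are $\varepsilon>0$
and $C$, independent of $x$, such that $y-(-x)$ is at distance at most
$C|x+y|^2$ from $\hat T_x$ whenever $|x+y|<\varepsilon$. This proves
the claim for such $y$. If $|x+y|\geq\varepsilon$, then
$|\theta(x+y)|\leq\varepsilon^{-1}|\theta|\,|x+y|^2$.
\end{proof}

\begin{Thm}\label{tangency}
Let $F\subset\cC$ be an irreducible closed subvariety of dimension
$f\geq c$. Assume that $\O_F(b\xi)\simeq\O_F(ah)$ for some integers
$a\geq0$ and $b\geq1$.
\begin{enumerate}
\item[(i)] We have $a\geq b$.
\item[(ii)] If $a=b=1$ and $\cN$ is ample, then there is a quadratic
form $Q$ vanishing on $X$ such that $dQ_x\neq0$ and $[\theta]=[dQ_x]$
for every $([x],[\theta])\in F$.
\end{enumerate}
\end{Thm}

\begin{proof}
We replace $F$ by its normalization. Since $h+\xi$ is ample on $\cC$,
the class $h$ is ample on $F$, and $p:F\to X$ is finite. The affine
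cone
$$\hat F=\Spec\bigoplus_{k\geq0}H^0(F,kh)$$
has a finite morphism to $\hat X$, written $u\mapsto x_u$.

The inclusion $\O(-\xi)\subset V^*\otimes\O$ and the given isomorphism
yield a nowhere vanishing section of $S^bV^*\otimes\O_F(ah)$. We view it
as a morphism $\hat F\to S^bV^*$, homogeneous of degree $a$. If $u$ is
not the vertex, its value at $u$ is $\theta_u^b$, where $\theta_u\neq0$
and $([x_u],[\theta_u])$ is the image of $u$ in $\cC$. As $F$ is
compact, $|\theta_u|^b\leq C|x_u|^a$. On $\hat F\times\hat X$ consider
the morphisms
$$\sigma(u,y)=x_u+y\in V,\qquad \phi(u,y)=\theta_u(y)^b\in\mathbb C.$$
Lemma \ref{estimate} gives, for $x_u\neq0$,
\begin{equation}\label{bound}
|\phi(u,y)|\leq C\,|x_u|^{a-b}\,|\sigma(u,y)|^{2b}.
\end{equation}

(i) Suppose $a<b$. Let $\Gamma$ be any irreducible component of any
fiber of $\sigma$. It has positive dimension, because
$\dim(\hat F\times\hat X)=f+n+2>\dim V$. The map $(u,y)\mapsto x_u$ is
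finite on $\Gamma$, so $|x_u|$ is a proper unbounded function on
$\Gamma$. By \eqref{bound}, the regular function $\phi|_\Gamma$ tends
to zero at infinity. It is then bounded, hence constant, hence zero.
Thus $\phi=0$ everywhere, which contradicts the non-degeneracy of $X$.

(ii) If $X$ is a hypersurface, then $\xi=(\deg X-1)h$ and the claim is
clear. Assume $c\geq2$. We first make $\sigma$ proper. Let $J$ be the
normalization of the closure of
$$\{(t,[y],\ell)\ :\ p(t)\neq[y],\ \ell=\langle p(t),[y]\rangle\}
\subset F\times X\times\G(1,N).$$
Let $M\subset J\times V$ be the total space of the pull-back to $J$ of
the tautological rank two bundle. It is a normal variety of dimension
$f+n+2$. Let $M^\circ\subset M$ be the open set where $p(t)\neq[y]$ and
where the vector $v\in V$ lies in neither of the lines $p(t)$ and $[y]$
of $V$. Writing $v=x_u+y$ identifies $M^\circ$ with a dense open subset
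of $\hat F\times\hat X$. So $\sigma$ extends to the projective morphism
$M\to V$ given by $v$, which we still call $\sigma$.

By \eqref{bound}, the rational function $\phi$ is locally bounded on
$M$. As $M$ is normal, $\phi$ is regular. It therefore descends to the
normal variety $W$ in the Stein factorization
$$M\longrightarrow W\stackrel{\pi}{\longrightarrow}V .$$
We will show that $\pi$ is an isomorphism, using the following claim.
For $z\in M$, write $[y(z)]$ for its coordinate in $X$.

\smallskip
\emph{Claim. There is no irreducible closed $Z\subset M$ of codimension
at most one such that $D=\sigma(Z)$ satisfies $D\neq V$,
$D\not\subset\hat X$, and $\hat T_{y(z)}\subset T_{\sigma(z)}D$ for
general $z\in Z$.}
\smallskip

Indeed, we would have $\dim Z\geq N+1>\dim D$, so the fiber $Z_v$ over
a general $v\in D$ has positive dimension. The map $z\mapsto[y(z)]$ has
finite fibers on $Z_v$. For $v\notin\hat X$, so $[y]$ determines the
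line $\ell=\langle[v],[y]\rangle$, and $p(t)$ lies in the finite set
$\ell\cap X$. A hyperplane containing $T_vD$ is then tangent to $X$ at
infinitely many points. This contradicts the ampleness of $\cN$ and
proves the claim.

Take first $Z=M$. Since $X$ is not a cone, $\sigma(M)\not\subset\hat X$.
At a point of $M^\circ$, varying $y$ shows that the image of $d\sigma$
contains $\hat T_y$. By the claim, $\sigma$ is surjective.

Suppose now that $\pi$ is ramified along a prime divisor $R\subset W$.
Let $Z\subset M$ be a prime divisor mapping onto $R$, and put
$D=\pi(R)$. This is a hypersurface, so $D\not\subset\hat X$ as
$c\geq2$. There are two cases.

Assume that $Z$ meets $M^\circ$. At a general point of $R$, the image
of $d\pi$ is the tangent space to $D$. So at a general point of $Z$
this tangent space contains the image of $d\sigma$, and hence
$\hat T_y$. This contradicts the claim.

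Assume that $Z$ does not meet $M^\circ$. The locus where $v$ lies in
$p(t)$ or in $[y]$ maps into $\hat X$. So $Z$ is the preimage of a
prime divisor $J_1\subset J$ on which $p(t)=[y]$. As $X$ is smooth,
$\ell$ is then a tangent line to $X$ at $p(t)$. The pairs $(t,\ell)$
with this property form an irreducible variety of dimension
$f+n-1=\dim J_1$. The map from $J_1$ to this variety is finite, hence
surjective. Therefore $D$ is the union of the spaces $\hat T_x$ with
$[x]\in p(F)$. For $z\in Z$, the linear space $\hat T_{y(z)}$ lies in
$D$ and passes through $\sigma(z)$, so it lies in $T_{\sigma(z)}D$.
This again contradicts the claim.

By purity of the branch locus, $\pi$ is a connected finite \'etale
cover of $V$, hence an isomorphism. So there is a polynomial $Q$ on $V$
with
$$Q(x_u+y)=\theta_u(y)\qquad\text{for all }(u,y)\in\hat F\times\hat X.$$
Scaling $u$ and $y$ together shows that $Q$ is homogeneous of degree
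two. Taking for $u$ the vertex shows that $Q$ vanishes on $\hat X$. The
identity now reads $dQ_{x_u}(y)=\theta_u(y)$. Since $\hat X$ spans $V$,
we get $dQ_{x_u}=\theta_u$.
\end{proof}

\section{Manifolds whose hyperplane sections have isolated singularities}

Until the end of the proof of Theorem \ref{main}, $X\subset\p^N$ is a
prime Fano manifold of index $i\geq(n+1)/2$. Thus
$\kappa\leq(n+1)/2\leq i$.

Such a manifold contains a line. Otherwise all its curves would have
anticanonical degree at least $n+1$, so $X\simeq\p^n$ by \cite{CMSB}.
As $h$ generates $\Pic(X)$, the embedding would be linear, which is
excluded. If $\cN$ is ample, restricting it to a line gives
\begin{equation}\label{codim}
c\leq\kappa\leq\frac{n+1}{2}.
\end{equation}

For the next two lemmas we assume that $\cN$ is ample, that $c\geq3$,
and that $\cN$ is not a direct sum of line bundles. Write
$$\cN=\cL\oplus\cE,$$
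where $\cL$ is a direct sum of line bundles, possibly zero, and $\cE$
has rank $r\geq2$ and no direct summand of rank one. Note that
$\deg\cL\geq c-r$. On $P=\p(\cE)$ the class $\xi$ is ample, and
\eqref{can} becomes
\begin{equation}\label{canP}
-K_P=(i-\kappa+\deg\cL)\,h+r\,\xi .
\end{equation}
So $P$ is a Fano manifold of Picard number two. Let $\varphi:P\to B$ be
its extremal contraction other than $p$. The nef cone of $P$ is spanned
by $h$ and by a class
$$\eta=\xi-\tau h,\qquad \tau\in\Q,\ \tau>0 .$$
If $\tau=a/b$, the contraction theorem shows that $b\xi-ah$ is the
pull-back of an ample line bundle on $B$. In particular it is trivial
on the fibers of $\varphi$. The map $p$ is finite on these fibers.

\begin{Lem}\label{fiber}
Some fiber of $\varphi$ has an irreducible component $F$ of dimension
at least $c$.
\end{Lem}

\begin{proof}
Let $\Gamma$ be a contracted rational curve of least anticanonical
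degree. Since $h\cdot\Gamma\geq1$ and $\xi\cdot\Gamma\geq1$, formula
\eqref{canP} gives $-K_P\cdot\Gamma\geq c$. Suppose that the lemma is
false. By Proposition \ref{IW}, $-K_P\cdot\Gamma=c$ and $\varphi$ is of
fiber type, with general fiber $F$ of dimension $c-1$. The equality
forces
$$i=\kappa=\frac{n+1}{2},\qquad\cL=\O_X(1)^{\oplus(c-r)},\qquad
\xi\cdot\Gamma=1,$$
and also $h\cdot\Gamma=1$ if $\cL\neq0$. Thus $-K_F=c\,\xi|_F$, and
$(F,\xi)\simeq(\p^{c-1},\O(1))$ by \cite{KO}.

The normal bundle of $F$ in $P$ is trivial. The normal bundle of $P$ in
$\cC$ is $p^*\cL^*\otimes\O(\xi)$, which is trivial on $F$ as well.
Hence $\ch_2(T_\cC)|_F=\ch_2(T_F)=\frac c2\,\xi^2$. Comparing with
\eqref{ch2}, we find $\kappa\,h\xi=0$ on $F$. This is impossible,
because $h$ and $\xi$ are ample on $F$ and $\dim F\geq2$.
\end{proof}

\begin{Lem}\label{tau}
We have $\tau>1$ and $2r\leq n-c$.
\end{Lem}

\begin{proof}
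Apply Theorem \ref{tangency} to the variety $F\subset P\subset\cC$ of
Lemma \ref{fiber}. Part (i) gives $\tau\geq1$. Suppose that $\tau=1$.
Part (ii) gives a quadric containing $X$, whose differential is a map
$dQ:\cN(-1)\to\O_X$. At a point $([x],[\theta])\in F$, the functional
$dQ_x$ is a non-zero multiple of $\theta$. It is non-zero on $\cE$,
since $F\subset\p(\cE)$. The bundle $\cE(-1)$ is nef, of degree less
than $\kappa\leq i$. By Lemma \ref{split}, $\O_X(1)$ is a direct
summand of $\cE$, a contradiction.

So $\tau>1$, and all the summands of $\cE$ on a line have degree at
least two. Hence $\kappa\geq(c-r)+2r$, which gives
$2r\leq 2\kappa-2c\leq n+1-2c\leq n-c$.
\end{proof}

The second inequality places all the Chern classes of $\cE$ in the
range of the Barth--Larsen theorem, even when those of $\cN$ are not.
We can now prove the main result.

\begin{Thm}\label{main}
Let $X\subsetneq\p^N$ be a non-degenerate prime Fano manifold of
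dimension $n$ and index $i\geq(n+1)/2$. Then $X$ is a complete
intersection if and only if all its hyperplane sections have isolated
singularities.
\end{Thm}

\begin{proof}
We must show that $X$ is a complete intersection when $\cN$ is ample.
This is clear if $c=1$. If $c=2$, then $n\geq3$ by \eqref{codim}. For
$n\geq4$, every Fano manifold of codimension two is a complete
intersection \cite{BC}. For $n=3$ we have $i=\kappa=2$, so $X$ is a del
Pezzo threefold and $h^0(\O_X(1))=\deg X+2$. It is linearly normal in
$\p^5$ by Zak's theorem \cite[II.2.17]{Zak}. So it has degree four and
is an intersection of two quadrics.

Let $c\geq3$. By \eqref{codim} and Proposition \ref{BLF}~(ii), it is
enough to show that $\cN$ is a direct sum of line bundles. Suppose it
is not, and keep the notation above. We will find a fiber of $\varphi$
that maps onto $X$.

By Lemma \ref{tau} and Proposition \ref{BLF}~(i), we have
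$c_j(\cE)=u_jh^j$ with $u_j\in\Z$. Consider the homogeneous polynomial
$$G=\sum_{j=0}^r(-1)^ju_jh^j\xi^{r-j}\in\Q[h,\xi]=\Q[h,\eta].$$
By the projective bundle formula, the subring of $H^*(P,\Q)$ generated
by $h$ and $\eta$ is
\begin{equation}\label{ring}
\Q[h,\eta]/(h^{n+1},G).
\end{equation}
It contains $H^{2k}(P,\Q)$ for all $k\leq r$.

Restrict the relation $G=0$ to the variety $F$ of Lemma \ref{fiber}.
There $\xi=\tau h$, and $h^r\neq0$ since $\dim F\geq r$. So $\tau$ is a
rational root of the monic integral polynomial
$\sum(-1)^ju_jt^{r-j}$. Thus $\tau$ is an integer, and
$$G=\eta^\mu G_0,$$
with $\mu\geq1$ and $G_0$ prime to $\eta$, of degree $r-\mu$.

The class of $G_0$ in $H^{2(r-\mu)}(P,\Q)$ is non-zero and is killed by
$\eta^\mu$. Put $d=\dim P=n+r-1$. Proposition \ref{HL} gives
$2(r-\mu)+\mu>d-\rho$, that is, $\rho\geq n-r+\mu$. Choose $Z\subset P$
attaining $\rho$. Let $z$ be its codimension, and let
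$f=\dim Z-\dim\varphi(Z)$. Then
\begin{equation}\label{defect}
f-z=\rho\geq n-r+\mu .
\end{equation}
As $p$ is finite on the fibers of $\varphi$, we have $f\leq n$. Hence
$z\leq r-\mu$, and the class of $Z$ is given by a non-zero homogeneous
polynomial $A(h,\eta)$ of degree $z$.

The class $\eta^{\dim\varphi(Z)+1}A$ vanishes on $P$. Its degree is
$d-f+1=n+r-f$. This is at most $n$, since $f>n-r\geq r$ by
\eqref{defect} and Lemma \ref{tau}. By \eqref{ring}, $G$ divides
$\eta^{\dim\varphi(Z)+1}A$ in the polynomial ring. So $G_0$ divides
$A$, and $z\geq r-\mu$. Now \eqref{defect} gives $f=n$.

Thus some irreducible component $X'$ of a fiber of $\varphi$ is finite
and surjective over $X$. The line bundle $\O(\eta)$ is trivial on $X'$,
and it is a quotient of the pull-back of $\cE(-\tau)$. The bundle
$\cE(-\tau)$ is nef, of degree less than $i$. By Lemma \ref{split},
$\O_X(\tau)$ is a direct summand of $\cE$. This contradiction ends the
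proof.
\end{proof}

Recall that $X$ is \emph{conic-connected} if two general points of $X$
lie on an irreducible conic contained in $X$. By \cite[Lemma~1]{Fu},
this amounts to saying that $X$ is swept out by irreducible conics
through a fixed point.

\begin{Cor}\label{CC}
A non-degenerate conic-connected manifold $X\subsetneq\p^N$ is a
complete intersection if and only if all its hyperplane sections have
isolated singularities.
\end{Cor}

\begin{proof}
Assume that $\cN$ is ample and $c\geq2$. By the classification in
\cite{IR1}, either Theorem \ref{main} applies, or the linearly normal
model of $X$ is one of the following:
\begin{enumerate}
\item[a)] the Veronese variety $v_2(\p^n)$;
\item[b)] its projection from the span of $v_2(\p^s)$, with
$0\leq s\leq n-2$, which is the blow-up of $\p^n$ along $\p^s$;
\item[c)] a Segre variety $\p^a\times\p^b$;
\item[d)] a hyperplane section of $\p^a\times\p^b$, with $a,b\geq2$.
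\end{enumerate}

In case a) we have $n\geq2$, and the hyperplane sections form a linear
system of quadrics in $\p^n$ of dimension $N\geq4$. The quadrics
singular along a line have codimension three, so the system contains
one of them. This contradicts the ampleness of $\cN$.

In the other cases $X$ has Picard number two, so $c\geq n-1$ by
Proposition \ref{BLF}~(i). Its two extremal rays are spanned by lines
whose anticanonical degrees add up to at least $n+1$. On one of these
lines $\cN$ has degree at most $(n+1)/2$, so $c\leq(n+1)/2$. Hence
$n=3$ and $c=2$. Then $X$ is linearly normal \cite[II.2.17]{Zak}, so
$X=\p^1\times\p^2\subset\p^5$. But here $\cN$ has rank two, and degree
one on the lines of the planes, so it is not ample.
\end{proof}

\section{Fano manifolds of large index}

When the index grows, ampleness of $\cN$ can only fail along large
subvarieties. The following observation is essentially contained in the
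proof of \cite[Lemma~1.3]{Fe1}. It does not use the non-degeneracy
of~$X$.

\begin{Lem}\label{contact}
Let $X\subsetneq\p^N$ be a prime Fano manifold of index $i\geq(n+2)/2$
such that $\cN$ is not ample. Then there is an irreducible subvariety
$Z\subset\cC$, of some codimension $z\geq0$, with
$$\dim Z-\dim q(Z)\geq z+2i-n-2 .$$
\end{Lem}

\begin{proof}
If $c=1$, then $X$ is a hyperplane and $Z=\cC$ will do. Let $c\geq2$.
By \eqref{can}, $-K_\cC=(2i-n-1)h+c\,\xi$. This class is ample, so
$\cC$ is a Fano manifold of Picard number two. As $\xi$ is not ample,
the Stein factorization of $q$ contracts an extremal ray. Its length is
at least $2i-n-1$. Take for $Z$ a component of maximal dimension of the
exceptional locus, and apply Proposition \ref{IW} to a fiber component
through a general point of $Z$.
\end{proof}

By Theorem \ref{main}, if a non-degenerate prime Fano manifold of index
$i\geq(n+1)/2$ is not a complete intersection, then some hyperplane is
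tangent to it along a subvariety of dimension at least
$\max\{1,2i-n-2\}$. We compare this with Zak's bound.

\begin{Thm}\label{index}
Let $X\subsetneq\p^N$ be a smooth irreducible non-degenerate variety
with $-K_X=\O_X(i)$ and $i\geq(N+1)/2$. Then $X$ is a complete
intersection, unless $i=(N+1)/2$ and $X$ is projectively equivalent to
one of the following:
\begin{enumerate}
\item[i)] the Grassmannian $\G(1,4)\subset\p^9$;
\item[ii)] the spinor tenfold $S^{10}\subset\p^{15}$.
\end{enumerate}
\end{Thm}

\begin{proof}
Suppose that $X$ is not a complete intersection. Then $c\geq2$ and
$i\geq(n+3)/2$. So $X$ has Picard number one \cite{Wi2}. By Mori's
theorem it contains a curve of anticanonical degree at most $n+1$,
which must be a line. Hence $X$ is a prime Fano manifold, and $\cN$ is
not ample by Theorem \ref{main}. Lemma \ref{contact} and Zak's theorem
on tangencies give
$$c-1\geq \dim Z-\dim q(Z)\geq z+2i-n-2\geq z+c-1 .$$
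Thus $i=(N+1)/2$, $Z=\cC$, and all non-empty fibers of $q$ have pure
dimension $c-1$.

We claim that the dual variety $X^*=q(\cC)$ is smooth. Let
$\cC\to B\to(\p^N)^*$ be the Stein factorization of $q$, so that
$\dim B=n$. By biduality the general fiber is a linear space in $X$,
and the ample class $h+\xi$ restricts to $\O(1)$ on it. By Fujita's
lemma on equidimensional fibrations \cite[Lemma~2.12]{Fuj}, $B$ is
smooth and $\cC\to B$ is a $\p^{c-1}$-bundle.

Let $L$ be the fiber over a point of $B$, and let $j$ be the dimension
of the kernel of the differential of $B\to(\p^N)^*$ at this point.
Along $L$, the kernel $K$ of $dq$ is an extension of $\O_L^{\oplus j}$
by $T_L$. It has rank $c-1+j$, and degree $c$ on lines. The map $dp$
identifies $K$ with the kernel of the Hessian
$T_X|_L\to T_X^*|_L(1)$ of the corresponding hyperplane section. So the
bundle $T_X|_L/K$ has a non-degenerate quadratic form with values in
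$\O_L(1)$, and its degree on lines is half its rank. This reads
$2(i-c)=n-c+1-j$, whence $j=0$.

The map $B\to(\p^N)^*$ is therefore unramified. Since $i\leq n$, we
have $2n>N$, and the map is an embedding by \cite{FH}. This proves the
claim. The smooth non-degenerate varieties with smooth dual are the
quadrics, the Segre varieties $\p^1\times\p^{n-1}$, $\G(1,4)$ and
$S^{10}$. This is due to Ein \cite{Ein} for $n\leq2c$ and to Fedorov
\cite{Fe2} in general. Only the last two are prime Fano manifolds with
$c\geq2$. Their indices are $5$ and $8$.
\end{proof}

The hypothesis of Theorem \ref{index} says that
$\det N_{X|\p^N}=\O_X(a)$ with $a\leq(N+1)/2$. If $X$ is cut out
scheme-theoretically by equations of degree at most $d$, then
$a\leq cd$. So the theorem replaces the condition $cd\leq N/2$ of
\cite{BEL} by a condition on the canonical class alone.

\medskip

We now return to the varieties studied in \cite{Fu}.

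\begin{Cor}\label{quadrics}
Let $X\subsetneq\p^N$ be a smooth non-degenerate variety swept out by
irreducible quadrics of dimension $m\geq3$ through a fixed point. If
$X$ is not a complete intersection, then some hyperplane is tangent to
$X$ along a subvariety of dimension at least $m-2$. In this case
$m\leq c+1$, with equality only for $\G(1,4)\subset\p^9$ and
$S^{10}\subset\p^{15}$.
\end{Cor}

\begin{proof}
By \cite[Cor.~1]{Fu}, $X$ is a prime Fano manifold of index
$i\geq(n+m)/2$. The first claim follows from Theorem \ref{main} and
Lemma \ref{contact}, and the second from Theorem \ref{index}.
\end{proof}

\begin{Rque}\upshape
Suppose that $m>[n/2]+1$. The secant defect of $X$ is at least $m$
\cite[Lemma~2]{Fu}. By Zak's linear normality theorem the secant
variety is $\p^N$, so $c\leq n+1-m\leq m-2$. Hence $X$ is a complete
intersection. It contains a quadric of dimension greater than $n/2$, so
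its degree divides $2$ by the Lefschetz theorem. We recover the main
theorem of \cite{Fu}.
\end{Rque}

The criterion of Theorem \ref{main} can also be tested in cohomology.

\begin{Cor}\label{chern}
Let $X\subsetneq\p^N$ be a prime Fano manifold of index $i\geq(n+3)/2$.
Assume that the total Chern class of $N_{X|\p^N}$ in $H^*(X,\Q)$ is
$\prod_{j=1}^c(1+d_jh)$, with integers $d_j\geq2$. Then $X$ is a
complete intersection.

In particular, consider a smooth family of subvarieties of $\p^N$ over
a connected base. If one member is a non-degenerate complete
intersection of index at least $(n+3)/2$, then so is every member.
\end{Cor}

\begin{proof}
The ring $H^*(\cC,\Q)$, with its class $\xi$, is isomorphic to the
cohomology ring of $\p(\bigoplus\O_X(d_j-1))$, with its tautological
class. The latter class is ample, so $\xi$ satisfies the hard Lefschetz
theorem on $\cC$.

Suppose that $\cN$ is not ample. Take $Z$ as in Lemma \ref{contact},
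and put $d=\dim\cC$. Then $\dim q(Z)\leq d-2z-1$, so $\xi^{d-2z}$ kills
the non-zero class $[Z]\in H^{2z}(\cC,\Q)$. This is a contradiction.
Hence $\cN$ is ample. In particular $X$ is non-degenerate, and Theorem
\ref{main} applies.

The conditions $H^2(X,\Z)=\Z h$ and $c_1(X)=ih$, and the formula for the
Chern class, are constant in smooth connected families. This gives the
last assertion.
\end{proof}

The $E_6$-variety in $\p^{26}$ has dimension $16$ and index
$12=(n+8)/2$, and it is not a complete intersection. We know no such
example with a larger value of $2i-n$, which suggests the following.

\medskip

{\em Question:} Let $X\subsetneq\p^N$ be a non-degenerate prime Fano
manifold of index $i\geq(n+9)/2$. Do all hyperplane sections of $X$
have isolated singularities?

\medskip

By Theorem \ref{main}, a positive answer would show that all these
manifolds are complete intersections. It would include a positive
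answer to the question of \cite{Fu}. Indeed, an $LQEL$-manifold of
secant defect $\delta\geq3$ has index $(n+\delta)/2$, and it is a
complete intersection only if it is a quadric.

\end{document}
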